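# Relic Abundance and Power Spectrum of Dark Matter from $\alpha$-attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishra, Sahni and Shtanov [1] proposed that $\alpha$-attractor potentials with a steep wing give dark matter ($\alpha$DM) which clusters like fuzzy dark matter and needs no tuning of its initial state. Their evidence for the absence of tuning was numerical, and they left the power spectrum as an open problem. We treat both questions analytically, for a field subdominant to radiation. We prove that the relic abundance converges to a universal value, uniformly over an explicit set of initial data. For release from rest at density $\rho_i$, the deviation falls as $\rho_i^{-1/8}$, and this exponent is sharp. For the $\sinh^2$ potential we bound the universal value to within 8%. We then determine both ends of the transfer function. Long waves behave as in fuzzy dark matter. Short waves have a $k^{-1/2}$ tail, absent in fuzzy dark matter, whose coefficient we calculate. More generally, tracking with equation of state $-1/3<w<2/3$ gives a tail $k^{-(2-3w)/2}$. The same exponent governs the loss of memory of initial conditions.

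## 1 Introduction

Dark matter is known only through its gravity, and its clustering on subgalactic scales is one of the few probes of its nature. An ultra-light scalar field with $V=\frac12m^2\varphi^2$ suppresses structure on these scales [2]. The abundance of this *fuzzy* dark matter is, however, proportional to the square of an arbitrary initial field value.

A potential with an exponential wing can remove this dependence [3], because the field joins a scaling solution [4] before it oscillates. In [1] this mechanism was realized within the $\alpha$-attractor family [5]. Numerical integration showed that a wide range of initial densities gives the observed abundance. The same paper asked how the equation of state before the oscillations affects the power spectrum.

Part of the answer is known. Spectra for the $\cosh$ potential were computed numerically in [6, 7], and in [7] they were found to be practically indistinguishable from those of the quadratic potential. For the quadratic potential, Zhang and Chiueh [8] obtained the long-wave solution by matching asymptotic regimes. Homogeneous perturbations of the scaling solution decay as $a^{-1/2}$ [4], which was recently used to erase axion isocurvature [9]. The spiralling approach to that solution is also familiar from the Gelfand equation [10]. Finally, curvature perturbations are known to excite waves in a moving scalar field. This has been studied on the radiation tracker [11] and as a source of axion dark matter [12].

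In this paper we carry these effects through the nonlinear onset of oscillations, with error estimates. We obtain a sharp convergence law for the abundance, rigorous bounds on its limit, and the asymptotics of the transfer function. To our knowledge these results are new, apart from the long-wave formula in the quadratic case.

Section 2 specifies the models. Section 3 deals with the abundance and section 4 with gravitational instability. Section 5 discusses the results and their limitations. Proofs are given in the appendices.

## 2 $\alpha$-attractor dark matter

The two models of [1] with a tracker wing are the tracker model $V_0\sinh^2(\lambda\varphi/m_p)$ and the *E-model* $V_0(1-e^{-\lambda\varphi/m_p})^2$. Here $\lambda=\sqrt{2/3\alpha}$, and the mass is given by $m^2=2V_0\lambda^2/m_p^2$. With $u=-2\lambda\varphi/m_p$, both take the form $V=\frac12V_0U(u)$, where

$$U=\cosh u-1\quad\text{(tracker model)},\qquad U=2(e^{u/2}-1)^2\quad\text{(E-model)}.$$

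We need only two properties of these functions.

- **(A1)** $U$ is smooth, $U(0)=0$, $U_{uu}(0)=1$, and $uU_u>0$ for $u\ne0$.
- **(A2)** For $u\ge0$, we have $U_u\ge U$ and $U_u=c_0e^u+r(u)$, where $c_0>0$ and $r,r_u,r_{uu}=O(e^{u/2})$.

On the scaling solution the field carries a fraction $1/\lambda^2$ of the density. This is below $0.005$ for the values $\lambda\ge14.5$ used in [1]. We work to leading order in this fraction, so the metric is that of a universe filled with a radiation fluid. This is the "passive evolution" of [8], and all our theorems refer to it.

We set $m=1$ and normalize the scale factor so that $a=\eta$, the conformal time. Then $t=\eta^2/2$ and $H=\eta^{-2}$. Primes denote $d/d\eta$, dots denote $d/dt$, and $\tau=\ln\eta$. The field equation is

$$u''+\frac2\eta u'+\eta^2U_u=0 .\tag{2.1}$$

Wavenumbers are measured in units of $k_m$, the value of $aH$ when $H=m$. Numerically, $k_m\simeq5.8\,(m/10^{-22}\,{\rm eV})^{1/2}\,{\rm Mpc}^{-1}$.

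## 3 Dark Matter

### 3.1 Dark Matter from the oscillating field

Under (A1) and (A2), every non-zero solution of (2.1) ends up oscillating (Appendix A):

$$\dot u+iu=\eta^{-3/2}Be^{it}+O(\eta^{-5/2}),\qquad B\neq0 .\tag{3.1}$$

The complex constant $B$ fixes the abundance. Since $\rho_\varphi/\rho_r\to|B|^2\eta/24\lambda^2$, for a constant number of relativistic species we have

$$\Omega_{0\varphi}=\frac{|B|^2}{24\lambda^2}\,\Omega_{0r}^{3/4}\Big(\frac m{H_0}\Big)^{1/2}.\tag{3.2}$$

For $U=u^2/2$ and a field initially at rest, $B$ is proportional to the initial value $u_i$. We now show how the tracker wing changes this.

### 3.2 Dark Matter from the tracker wing

Define

$$v=u+4\tau+\ln\frac{c_0}4,\qquad {\cal E}=\tfrac12u_\tau^2+\eta^4U=12\lambda^2\frac{\rho_\varphi}{\rho_r}.$$

**Theorem 1.** *Let $U$ satisfy (A1) and (A2).*

*(a) Exactly one solution $u_*$ has $v,v_\tau\to0$ as $\eta\to0$. For this tracker solution, $v,v_\tau=O(\eta^2)$. Its amplitude $B_*\ne0$ depends only on $U$.*

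*(b) For data given at any initial time, put*

$$s_i=6+\sqrt{2{\cal E}_i},\qquad \ell=u_i-s_i-12\ln s_i .$$

*There are constants $K_0$ and $\ell_0$, depending only on $U$, such that*

$$|B-B_*|\le K_0\,e^{-\ell/8}\qquad\text{whenever }\ \ell\ge\ell_0 .\tag{3.3}$$

*(c) For the solution with $u(0)=u_i$ and $u'(0)=0$, there are constants $K>0$ and $\vartheta$ such that, as $u_i\to\infty$,*

$$\frac{|B|^2}{|B_*|^2}=1+e^{-u_i/8}\Big[K\cos\Big(\frac{\sqrt{15}}8u_i+\vartheta\Big)+o(1)\Big].\tag{3.4}$$

The proof is in Appendix B. The term $\sqrt{2{\cal E}_i}$ is the distance over which a field with that kinetic energy coasts before Hubble friction stops it. Thus (3.3) allows for overshoot as well as for an initially frozen field.

Since $\rho_i\propto V_0e^{u_i}$ in (c), the abundance deviates from its universal value by an oscillation with envelope proportional to $(V_0/\rho_i)^{1/8}$. The band of acceptable initial densities in [1] therefore depends strongly on the tolerance. Guaranteeing a tenfold smaller deviation raises its lower edge by eight orders of magnitude.

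### 3.3 Dark Matter from the Tracker Model

In [1, 7] the relation between $\lambda$ and $m$ was fixed numerically. It can also be bounded analytically (Appendix C).

**Theorem 2.** *For $U=\cosh u-1$, one has $6.47\le|B_*|^2\le7.53$.*

With $\Omega_{0r}h^2=4.18\times10^{-5}$, equation (3.2) gives

$$30<\lambda^2\,\Omega_{0\varphi}h^2\Big(\frac{10^{-22}\,{\rm eV}}m\Big)^{1/2}<36 .$$

The example $\lambda=48.93$, $m=10^{-20}$ eV of [1] then has $\Omega_{0\varphi}h^2$ between $0.125$ and $0.15$. For $h\simeq0.7$ this agrees with the value $\Omega_{0\varphi}\simeq0.27$ found there.

## 4 Gravitational Instability

### 4.1 Perturbations during the radiative epoch

In the Newtonian gauge, with the primordial potential normalized to unity,

$$\Psi=\psi(k\eta)=\frac{3(\sin y-y\cos y)}{y^3},\qquad y=\frac{k\eta}{\sqrt3}.$$

Writing $W=U_{uu}(u)$, the field perturbation obeys

$$\delta u''+\frac2\eta\delta u'+(k^2+\eta^2W)\,\delta u=4u'\Psi'-2\eta^2U_u\Psi .\tag{4.1}$$

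To see the role of the equation of state, we allow a general tracker. Let $U$ satisfy (A1) on an interval, and let $u$ stay in a compact part of that interval at late times. Assume that, as $\eta\to0$,

$$u'=-g\eta^{p-1},\qquad \eta^2U_u=g(p+1)\eta^{p-2},\qquad \eta^4W=q\equiv(p+1)(4-p),\tag{4.2}$$

each with relative error $O(\eta^2)$, where $g\ne0$ and $-\frac12<p<1$. The early equation of state is then $w=(1-2p)/3$.

By Theorem 1(a), both $\alpha$DM trackers satisfy (4.2) with $p=0$ and $g=4$. Other values of $p$ arise from the scaling solutions [13] of wings that are exact powers $u^n$ with $n>10$, or $(u_0-u)^{-n}$ with $n>2$. We define

$$\sigma=p+\frac12=\frac{2-3w}2,\qquad \nu=\sqrt{q-\tfrac14},\qquad \kappa=\frac{k^2}2 .$$

Source-free solutions of (4.1) behave as $\eta^{-1/2\pm i\nu}$ at early times. The adiabatic mode is the unique solution with $\delta u=O(\eta^p)$, and it is constructed in (E.1) below. By the *fuzzy model* we mean $U=u^2/2$, with the field at rest at $\eta=0$ and $\delta u=O(\eta^4)$.

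### 4.2 Long and short waves

**Theorem 3.** *Consider the adiabatic mode of a tracker (4.2) or of the fuzzy model, and let $\delta=\delta\rho_\varphi/\rho_\varphi$.*

*(a) For every $k>0$ there is a unique complex number ${\cal T}(k)$ such that*

$$\delta={\rm Re}\big[{\cal T}(k)\,\eta^{i\kappa}\big]+o(1),\qquad\eta\to\infty .$$

*(b) For $k\le1$, in all these models,*

$${\cal T}=\frac{9i}\kappa\Big(\frac{e^{\gamma-1/2}k}{\sqrt3}\Big)^{i\kappa}+O(k),\tag{4.3}$$

*where $\gamma$ is Euler's constant.*

*(c) As $k\to\infty$, a tracker has*

$${\cal T}=-\frac{2gz_p}{B}\,k^{-\sigma}\,e^{i[\kappa\ln(2/k)+\kappa/2-\pi p/2]}\Big[1+O\Big(k^{p-1}+\frac{\ln k}k\Big)\Big],\tag{4.4}$$

*where*

$$z_p=\frac{2^p}{\sqrt\pi}\sum_{n=0}^\infty(4n+p+1)\frac{6(n+1)}{(2n+3)!}\Big(\frac43\Big)^n\Big|\Gamma\Big(n+\frac{\sigma+i\nu}2\Big)\Big|^2>0 .\tag{4.5}$$

*The fuzzy model has ${\cal T}=O(k^{-3/2})$.*

Parts (a) and (b) are proved in Appendix D, and part (c) in Appendix E.

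Equation (4.3) gives

$$\delta\simeq-\frac9\kappa\sin\Big[\kappa\ln\frac{e^{\gamma-1/2}k\eta}{\sqrt3}\Big].$$

This extends the long-wave solution of [8] to anharmonic trackers. The leading term has size $k^{-2}$, while the shape of the potential enters only at $O(k)$.

Short waves behave differently. For $\alpha$DM, the series (4.5) is

$$z_0=\frac{|\Gamma(\frac14+\frac{i\sqrt{15}}4)|^2}{\sqrt\pi}\Big(1+\frac23+\frac17+\dots\Big)\simeq\frac{0.3112\times1.849}{\sqrt\pi}\simeq0.325 .$$

Therefore

$$|{\cal T}|\simeq\frac{2.60}{|B_*|}\Big(\frac{k_m}k\Big)^{1/2},\qquad k\gg k_m ,\tag{4.6}$$

where we have restored the unit of $k$. For the tracker model, Theorem 2 places the prefactor between $0.94$ and $1.03$. The ratio of $|{\cal T}|^2$ in $\alpha$DM to that in fuzzy dark matter grows at least as fast as $k^2$.

The tail has a simple origin. A tracking field is moving when a mode enters the horizon, so the gravitational potential displaces it by $\delta u\sim\eta u'\Psi$. The resulting wave keeps its particle number and later interferes with the condensate. A frozen field receives almost no such displacement.

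The exponent $\sigma$ has a second meaning. A small homogeneous disturbance decays as $\eta^{-1/2}$, while the tracker's own scale is $\eta u'\propto\eta^p$. A relative disturbance made at $\eta_i$ is thus reduced by a factor $\eta_i^\sigma$ when oscillations begin. Equation (4.4) is the same law with $\eta_i=1/k$.

### 4.3 Growth after equality

This subsection uses the standard non-relativistic, sub-horizon equation [2] and neglects baryons. It is not part of Theorem 3. With $b=(1+a/a_{\rm eq})^{1/2}$, that equation reads

$$\partial_b\big[(b^2-1)\partial_b\delta\big]+\Big[\frac{4\kappa^2}{b^2-1}-6\Big]\delta=0 .$$

It is a Legendre equation of degree two. The solution that matches Theorem 3(a) for $a\ll a_{\rm eq}$ is

$$\delta={\rm Re}\left[{\cal T}\Big(4a_{\rm eq}\frac{b-1}{b+1}\Big)^{i\kappa}\,\frac{3b^2+6i\kappa b-4\kappa^2-1}{2(1+i\kappa)(1+2i\kappa)}\right].\tag{4.7}$$

Short waves that have resumed growth, $b\gg\kappa\gg1$, have the envelope $3(a/a_{\rm eq})|{\cal T}|k^{-4}$. For $\alpha$DM this falls as $k^{-9/2}$.

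## 5 Discussion

We have put the tracker property of $\alpha$DM on an analytic footing and found its exact rate. We have also answered the question raised in [1] at both ends of the spectrum. The equation of state before the oscillations leaves long waves unchanged at leading order, and it fixes the slope of the short-wave tail. None of the trackers (4.2) reproduces the fuzzy spectrum on small scales.

This does not conflict with the agreement near the cutoff seen in [7]. Sound waves in the radiation excite the field resonantly at $\eta=k/\sqrt3$, in trackers and in the fuzzy model alike. A stationary-phase estimate of the source integral in Appendix E, for which we give no error bound, yields a contribution $|{\cal T}|\approx54\sqrt{3\pi/2}\,k^{-3}$. This suggests that (4.6) dominates only for $k\gtrsim7k_m$, which is about $40\,{\rm Mpc}^{-1}$ for $m=10^{-22}$ eV.

Our results have three limitations.

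1. They hold to leading order in $1/\lambda^2$ and ignore neutrino free streaming. At finite $\lambda$ the scaling solution retains its decay rate $a^{-1/2}$ [4]. We therefore expect the exponents $1/8$ and $1/2$ to survive back-reaction, but we have not proved this.
2. We have not evaluated the constants in the error terms. The range $k\sim k_m$, where self-interaction can amplify perturbations, still requires numerical work.
3. We have not considered the dark energy models of [1].

## Appendix A. Late-time oscillations

Below, $\lesssim$ means bounded up to a constant that may depend on $U$ and on the reference solution.

**Boundedness.** In cosmic time, $\ddot u+\frac3{2t}\dot u+U_u=0$. The energy $E=\frac12\dot u^2+U$ does not increase, so (A2) bounds $u$ from above. If $E$ ever falls below $U(-\infty)$, then $u$ is also bounded from below.

Otherwise $\dot u\neq0$ wherever $u\le0$. If $\dot u<0$ at one such point, this persists and $t^{3/2}\dot u$ is non-decreasing. Then $|\dot u|\lesssim t^{-3/2}$, so $u$ is bounded. If there is no such point, $u$ increases whenever it is negative and is again bounded.

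The rest of this appendix uses only (A1) and boundedness.

**Decay.** On the range of $u$ we have $u^2\lesssim U\lesssim uU_u$. The function $F=E+3u\dot u/4t=E[1+O(1/t)]$ satisfies

$$\dot F=-\frac3{4t}(\dot u^2+uU_u)+O(F/t^2).$$

Hence $F\lesssim t^{-\epsilon}$ for some $\epsilon>0$. Since $uU_u=2U[1+O(u)]$, it follows that $\dot F/F=-3/2t+O(t^{-1-\epsilon/2})$. So $t^{3/2}E$ has a finite positive limit.

**Normal form.** The variable $\zeta=\dot u+iu$ obeys

$$\dot\zeta=i\zeta-\frac3{4t}(\zeta+\bar\zeta)-(U_u-u).$$

The monomials $\zeta^2$, $|\zeta|^2$, $\bar\zeta^2$ and $\bar\zeta$ rotate with frequencies $2$, $0$, $-2$ and $-1$, none of which equals $1$. We may therefore add constant multiples of $\zeta^2$, $|\zeta|^2$, $\bar\zeta^2$ and $\bar\zeta/t$ to $\zeta$ so that the new variable $\xi$ satisfies

$$\dot\xi=\Big(i-\frac3{4t}\Big)\xi+O\big(|\xi|^3+|\xi|^2/t+|\xi|/t^2\big).$$

The remainder is smooth in $\xi$, $\bar\xi$ and $1/t$. The quantity $A=\eta^{3/2}e^{-it}\xi$ is bounded by the preceding step. On bounded sets of $A$,

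$$\dot A=R(t,A),\qquad |R|+|\partial R|\lesssim t^{-3/2},\qquad \zeta=\eta^{-3/2}Ae^{it}+O(\eta^{-3}).\tag{A.1}$$

Thus $A=B+O(t^{-1/2})$ with $B\ne0$, which proves (3.1). Since $\partial R$ is integrable, the derivative of the flow converges locally uniformly to an invertible matrix. Hence **$B$ is a $C^1$ function of the data at any fixed time, with invertible Jacobian.**

## Appendix B. Convergence to the tracker

For $u\ge0$, equation (2.1) becomes

$$v_{\tau\tau}+v_\tau+4(e^v-1)=-e^{4\tau}r(u).\tag{B.1}$$

For bounded $v$ and $\tau\to-\infty$, the right side and its first two $v$-derivatives are $O(e^{2\tau})$. The linearization of the left side has exponents $\mu$ and $\bar\mu$, where $\mu=-\frac12+\frac{i\sqrt{15}}2$.

**Proof of (a).** Invert the linear part from $\tau=-\infty$ with its decaying Green function. For sufficiently negative $\tau_2$, the resulting map is a contraction on a ball in the norm $\sup_{\tau\le\tau_2}e^{-2\tau}|v|$. Its fixed point $v_*$ has $v_*,v_{*\tau}=O(e^{2\tau})$.

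For any other solution put $X=(\partial_\tau-\bar\mu)(v-v_*)$. For $|X|\le\epsilon$ and $\tau\le\tau_2$,

$$\frac{d\ln X}{d\tau}=\mu+O(|X|+e^{2\tau}).\tag{B.2}$$

Fix $\epsilon$ and $\tau_2$ so that the error term is below $1/4$. A non-zero $X$ then cannot tend to zero as $\tau\to-\infty$, which proves uniqueness.

Moreover, once $|X|\le\epsilon$, it decays exponentially, so the error term in (B.2) has a uniformly bounded integral. Hence

$$|X(\tau)|\lesssim|X(\tau')|\,e^{-(\tau-\tau')/2},\qquad\tau'\le\tau\le\tau_2,\quad|X(\tau')|\le\epsilon .\tag{B.3}$$

**Proof of (b).** We follow the field through three stages.

*Coasting.* Let $s^2=(u_\tau+6)^2+2e^{4\tau}U$, so that $s\le s_i$ initially. Use $u_{\tau\tau}=-u_\tau-e^{4\tau}U_u$ and $U_u\ge U$. While $u>0$,

$$ss_\tau=-u_\tau^2-6u_\tau+e^{4\tau}(4U-6U_u)\le-s^2+6(u_\tau+6)\le-s^2+6s .$$

Therefore $s\le6+s_ie^{\tau_i-\tau}$ and $|u_\tau|\le12+s_ie^{\tau_i-\tau}$. Up to the time $\tau_a=\tau_i+\ln s_i$, the field stays above $\ell$. At that time,

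$$u=u_a\ge\ell,\qquad|u_\tau|\le13,\qquad e^{4\tau_a}U(u_a)\le25 .$$

In particular, $\tau_a\le-u_a/4+O(1)$.

*Freezing.* Put $\tau_1=\max(\tau_a,-u_a/4-L)$, with $L$ a constant. While $|u-u_a|\le14$, the integral of the force $e^{4\tau}U_u$ over $[\tau_a,\tau_1]$ is $O(e^{-4L})$. Choose $L$ so that it is below $1/2$. Integrating the equation of motion gives $|u_\tau|\le13.5$ and $|u-u_a|\le13.5$, so the assumed bound is never reached. At $\tau_1=-u_a/4+O(1)$, the point $(v,v_\tau)$ therefore lies in a compact set independent of the data.

*Tracking.* Without its right side, (B.1) has the proper Lyapunov function $\frac12v_\tau^2+4(e^v-1-v)$, with derivative $-v_\tau^2$. By LaSalle's principle the origin attracts compact sets uniformly. For large $\ell$, the right side of (B.1) is uniformly small during any fixed interval after $\tau_1$. So $|X|\le\epsilon$ after a time independent of the data.

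Now (B.3) gives $|X(\tau_2)|\lesssim e^{\tau_1/2}\lesssim e^{-\ell/8}$. The $C^1$ dependence of $B$ on the data at $\tau_2$ proves (3.3).

**Proof of (c).** Put $\varsigma=\tau+\frac14[u_i+\ln(c_0/4)]$. Then $\hat u=u-u_i=v-4\varsigma$ vanishes at $\varsigma=-\infty$ and obeys

$$\hat u_{\varsigma\varsigma}+\hat u_\varsigma=-4e^{4\varsigma}\big[e^{\hat u}+O(e^{-u_i/2})\big].$$

As $u_i\to\infty$, it converges in $C^1$ on each half-line $\varsigma\le\varsigma_0$. The limit corresponds to a non-zero solution of (B.1) with vanishing right side. For that solution, the autonomous version of (B.2) gives $X=c_1e^{\mu\varsigma}[1+O(e^{-\varsigma/2})]$ with $c_1\ne0$.

Fix a large $\varsigma_0$ and a very negative $\tau_3$. Integrating (B.2) from $\varsigma_0$ to $\tau_3$ gives, as $u_i\to\infty$,

$$X(\tau_3)=c\,e^{\mu\tau_3}\big[1+O(e^{-\varsigma_0/2}+e^{2\tau_3})+o(1)\big],\qquad c=c_1e^{\mu(\varsigma-\tau)}\propto e^{\mu u_i/4}.$$

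The equation linearized about $v_*$ has a unique solution $X_c=ce^{\mu\tau}[1+O(e^{2\tau})]$. The map $c\mapsto X_c(\tau_2)$ is real-linear and invertible.

Between $\tau_3$ and $\tau_2$, nonlinear corrections are $O(|c|^2)$ at fixed $\tau_3$. The linear evolution obeys (B.3) uniformly in $\tau_3$. Letting first $u_i\to\infty$, and then $\varsigma_0\to\infty$ and $\tau_3\to-\infty$, we obtain $X(\tau_2)=X_c(\tau_2)+o(|c|)$.

By Appendix A, $B-B_*={\cal L}c+o(|c|)$ with ${\cal L}$ real-linear and invertible. Since $B_*\ne0$, the functional ${\rm Re}(\bar B_*{\cal L}c)$ does not vanish identically. This is (3.4) with $K>0$. ∎

## Appendix C. Bounds on the relic abundance

For $U=\cosh u-1$ we have $u=\ln(2/t^2)+v$ and

$$t^2\ddot v+\tfrac32t\dot v+e^v-1=\tfrac14t^4e^{-v}.$$

Put $x=(t/2)^4$ and $v=\sum_{n\ge1}v_nx^n$. Then $(16n^2+2n+1)v_n$ is the coefficient of $x^n$ in $4xe^{-v}-(e^v-1-v)$. This gives $v_1=4/19$ and $v_2=-0.012526\ldots$

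Suppose $\sum_{n\le N}|v_n|\le0.225$ for some $N\ge2$. Majorizing the terms of degree at least three,

$$\sum_{n=3}^{N+1}(16n^2+2n+1)|v_n|\le4(e^{0.225}-1-v_1)+\big(e^{0.225}-1.225-\tfrac12v_1^2\big)<0.173 .$$

Since $v_1+|v_2|+0.173/151<0.225$, the bound holds for all $N$ by induction. The series therefore converges for $t\le2$ and represents the tracker. At $t=2$, the terms with $n\ge3$ change $v$ by at most $0.173/151$, and $t\dot v$ by at most twelve times that amount. So

$$u(2)=-0.49515\pm0.00115,\qquad\dot u(2)=-0.62905\pm0.00688 .\tag{C.1}$$

Next consider the Pohozaev-type function

$${\cal P}=t^{3/2}\Big[\frac12\Big(\dot u+\frac{3u}{4t}\Big)^2+\frac{3u^2}{32t^2}+U\Big],\qquad \dot{\cal P}=-\frac{3u^2}{16t^{3/2}}-\frac34t^{1/2}(uU_u-2U).$$

It tends to $2^{-5/2}|B_*|^2$, and (C.1) gives $1.29\le{\cal P}(2)\le1.33$.

Comparison of Taylor coefficients shows that $0\le uU_u-2U\le U^2/3$. Also $u^2/2\le U\le t^{-3/2}{\cal P}$. Hence

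$$0\le\frac{d}{dt}\frac1{\cal P}\le\frac3{8t^3}\frac1{\cal P}+\frac1{4t^{5/2}} .$$

Integration from $t=2$ yields

$$\frac1{1.33}\le\frac1{{\cal P}(\infty)}\le e^{3/64}\Big(\frac1{1.29}+\frac{2^{-3/2}}6\Big)<0.8742 ,$$

which proves Theorem 2. ∎

## Appendix D. Linear perturbations: long waves

The estimates in this appendix are uniform for $k\le1$. They also hold for any fixed $k>1$, with constants depending on $k$.

**Change of gauge.** Define

$$T=\int_0^t\Psi\,dt=\frac9{k^2}\Big(1-\frac{\sin y}y\Big),\qquad Y=\delta u-\dot uT .$$

Substituting in (4.1) and using the time derivative of the background equation gives

$$\ddot Y+\frac3{2t}\dot Y+\Big(\frac\kappa t+W\Big)Y=D\dot u,\tag{D.1}$$

where

$$D=3\dot\Psi+3\frac{d(HT)}{dt}-\frac{\kappa T}t=-\frac{9G(y)}{2t},\qquad G=1-\frac{2\sin y}y+\frac{2(1-\cos y)}{y^2}.$$

Since $D=-3k^2G/y^2$ and $G\simeq y^2/4$ at small $y$, we have

$$|D|\lesssim\min(k^2,1/t),\qquad\int_0^\infty|\dot D|\,dt\lesssim k^2 .$$

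In the units of $E$, the density perturbation is $\delta\rho=\dot u\dot Y+U_uY-3H\dot u^2T$. The last term does not contribute to $\delta$ as $t\to\infty$, because $T$ is bounded.

**Early times.** The equation for $\eta Y$ has source $\eta^2Du'=O(k^2\eta^{p+1})$ and Green function $O(\sqrt{\eta\tilde\eta})$. The adiabatic mode contains no source-free part, so $Y,\dot Y=O(k^2)$ at any fixed time $t_0$. The same holds in the fuzzy model, where the Green function is bounded and $u'=O(\eta^3)$.

**Late times.** Take $t_0$ large and let $\beta=Y\,\partial A/\partial u+\dot Y\,\partial A/\partial\dot u$, with $A$ as in Appendix A. Equation (D.1) is the variational equation of the background with the additional force $D\dot u-\kappa Y/t$. Therefore

$$\dot\beta=(\partial R)\beta+\frac{\partial A}{\partial\dot u}\Big(D\dot u-\frac\kappa tY\Big).$$

Appendix A gives

$$\frac{\partial A}{\partial\dot u}=\eta^{3/2}e^{-it}[1+O(t^{-3/4})],\qquad \dot Y+iY=\eta^{-3/2}\big[\beta e^{it}+O(t^{-3/4}|\beta|)\big].$$

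Together with (3.1), these imply

$$\dot\beta=\frac{i\kappa}{2t}\big(\beta-\bar\beta e^{-2it}\big)+\frac D2\big(B+\bar Be^{-2it}\big)+O\big(t^{-3/2}|\beta|+t^{-1/2}|D|\big).$$

The substitution $\tilde\beta=\beta-\frac14e^{-2it}(\kappa\bar\beta/t+iD\bar B)$ removes the oscillating terms:

$$\dot{\tilde\beta}=\frac{i\kappa}{2t}\tilde\beta+\frac{BD}2+O\big(t^{-3/2}|\tilde\beta|+t^{-1/2}|D|+|\dot D|\big).$$

Gronwall's inequality gives $|\tilde\beta|\lesssim k+\ln(1+k^2t)$. The error term is therefore absolutely integrable, with integral $O(k)$. Consequently

$$\frac{2\tilde\beta}B=-9\int_0^y\Big(\frac y{\tilde y}\Big)^{i\kappa}G(\tilde y)\frac{d\tilde y}{\tilde y}+\eta^{i\kappa}\big[\varepsilon(k)+o(1)\big],\qquad\varepsilon(k)=O(k).$$

The density contrast is $\delta=2\,{\rm Re}(\tilde\beta/B)+o(1)$. On integrating by parts, the boundary term $9G/i\kappa$ is imaginary and drops out. This proves (a), with

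$${\cal T}=\frac{9i}\kappa\Big(\frac k{\sqrt3}\Big)^{i\kappa}\int_0^\infty y^{-i\kappa}G_y\,dy+\varepsilon(k).$$

Here $G_y=-2y^{-1}\cos y+4y^{-2}\sin y-4y^{-3}(1-\cos y)$. The standard Mellin transforms of these three terms give, for $0<{\rm Re}\,s<1$,

$$\int_0^\infty y^sG_y\,dy=\frac{\Gamma(1+s)\cos(\pi s/2)}{1-s/2}.$$

Both sides are analytic for $-1<{\rm Re}\,s<1$. At $s=-i\kappa$ the right side is $e^{i\kappa(\gamma-1/2)}+O(\kappa^2)$, which proves (b). ∎

## Appendix E. Linear perturbations: short waves

The function $\chi=\eta\,\delta u$ obeys

$$\chi''+(k^2+\eta^2W)\chi=S,\qquad S=4\eta u'\Psi'-2\eta^3U_u\Psi .$$

We evolve it through three steps, taking $k$ large.

**Horizon entry, $\eta\le1$.** Let

$$h(x)=\sqrt{-2ix/\pi}\;K_{i\nu}(-ix).$$

This solves $h_{xx}+(1+q/x^2)h=0$. It satisfies $|h|\lesssim\min(1,x^{1/2})$, and $h=e^{ix}[1+O(1/x)]$ at large $x$, with the corresponding estimate for $h_x$.

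Write $\chi={\rm Im}[c\,h(k\eta)]$ and $\chi'=k\,{\rm Im}[c\,h_x(k\eta)]$. The adiabatic mode solves the Volterra problem

$$c'=k^{-1}\bar h\,\big[S-(\eta^2W-q/\eta^2)\chi\big],\qquad c(0)=0 .\tag{E.1}$$

By (4.2), $\eta^2W-q/\eta^2$ is bounded, and $S=S_0+O(\eta^p/k)$, where

$$S_0=-g\eta^{p-1}\big[4\eta\Psi'+2(p+1)\Psi\big],\qquad|S_0|\lesssim\frac{\eta^{p-1}}{1+k\eta}.$$

The integral of $\bar hS_0$ converges absolutely on $(0,\infty)$, because $-\frac12<p<1$. The part with $\eta>1$ is $O(1/k)$. Gronwall's inequality now gives

$$c(1)=gk^{-1-p}\big[\bar Z+O(k^{p-1}+k^{-1})\big],\qquad Z=-\int_0^\infty h\,x^{p-1}\big[4x\psi_x+2(p+1)\psi\big]dx .$$

To evaluate $Z$, rotate the contour to the positive imaginary axis. This is allowed because $h$ decays as $e^{-{\rm Im}\,x}$, while the bracket is $O(|x|^{-1}e^{{\rm Im}\,x/\sqrt3})$. Then use

$$\psi(ix)=\sum_{n\ge0}\frac{6(n+1)\,x^{2n}}{3^n(2n+3)!},\qquad\int_0^\infty x^{s-1}K_{i\nu}(x)\,dx=2^{s-2}\Big|\Gamma\Big(\frac{s+i\nu}2\Big)\Big|^2,$$

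with $s=2n+\sigma$ [14]. Termwise integration is justified by $|K_{i\nu}|\le K_0$. The result is $Z=-e^{i\pi p/2}z_p$.

For the fuzzy model, take $h=e^{ix}$ and $q=0$. Then $|S|\lesssim\eta^3/(1+k\eta)$, so $c(1)=O(k^{-2})$.

**Propagation, $\eta\ge1$.** Put

$$\omega=\sqrt{k^2+\eta^2},\qquad\Theta=\int_0^\eta\omega\,d\eta,\qquad f=\omega^{-1/2}e^{i\Theta}.$$

Then $f''+(\omega^2+\epsilon_0)f=0$ with $\epsilon_0=O(\omega^{-2})$, and ${\rm Im}(\bar ff')=1$. Write $\chi={\rm Im}(Cf)$ and $\chi'={\rm Im}(Cf')$. Matching at $\eta=1$ gives $C(1)=k^{1/2}c(1)[1+O(1/k)]$, and

$$C'=\frac{i\Delta}{2\omega}\big(C-\bar Ce^{-2i\Theta}\big)+\bar fS,\qquad\Delta=\eta^2(W-1)-\epsilon_0 .\tag{E.2}$$

On any fixed initial interval $\Delta=O(1)$, which changes $C$ by a relative amount $O(1/k)$. Afterwards, (A.1) gives

$$\Delta=U_{uuu}(0)\,\eta^{1/2}\,{\rm Im}(Ae^{it})+O(1/\eta),\qquad A'=O(\eta^{-2}).$$

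The first term contributes to (E.2) with amplitudes $O(\eta^{1/2}/\omega)$, whose derivatives are $O(\eta^{-1/2}/\omega)$. Its phases are $\pm t$ and $\pm t-2\Theta$. Their first derivatives have modulus at least $\eta$, and their second derivatives are bounded. One integration by parts shows that these terms have a primitive $P=O(\eta^{-1/2}/\omega)$, which is a real-linear operator on $C$. Thus

$$C'=(P'+Q)C+\bar fS,\qquad\int_1^\infty|Q|\,d\eta\lesssim\int_1^\infty\frac{d\eta}{\eta\omega}\lesssim\frac{\ln k}k,\qquad\int_1^\infty|P||P'|\,d\eta\lesssim\frac1k .$$

Following the method of [15], pass to $\tilde C=(1-P)C$:

$$\tilde C'=(Q-PP'-PQ)C+(1-P)\bar fS .\tag{E.3}$$

It remains to bound the source. For $\eta\ge1$, the two terms of $S$ are $O(k^{-1}\eta^{-3/2})$ and $O(k^{-2}\eta^{-1/2})$. Hence $\int|P\bar fS|\,d\eta\lesssim k^{-5/2}$. The first term contributes $O(k^{-3/2})$ to $\int\bar fS\,d\eta$. The second contributes $O(k^{-2}\ln k)$ from the range $\eta\le k^2$.

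For $\eta\ge k^2$, insert (3.1) and $\Psi=-9(k\eta)^{-2}\cos y+O((k\eta)^{-3})$ in the second term. The remainders are absolutely integrable and contribute $O(k^{-4})$. The leading terms have the monotone amplitude $k^{-2}(\eta\omega)^{-1/2}$. Their frequencies $-\omega\pm\eta\pm k/\sqrt3$ are monotone and exceed $k/4$ in modulus, since $0<\omega-\eta\le\frac12$ in this range. Integration by parts bounds their contribution by $O(k^{-5})$.

So $\int_1^\eta\bar fS\,d\eta$ converges and is $O(k^{-3/2})$ uniformly in $\eta$. Gronwall's inequality applied to (E.3) gives

$$C(\infty)=k^{1/2}c(1)\Big[1+O\Big(\frac{\ln k}k\Big)\Big]+O(k^{-3/2}).\tag{E.4}$$

**The density contrast.** As $\eta\to\infty$,

$$\delta\dot u+i\,\delta u=\eta^{-3/2}\big[C(\infty)e^{i\Theta}+o(1)\big],\qquad\Theta-t=\kappa\ln\frac{2\eta}k+\frac\kappa2+o(1).$$

Using $\delta\rho=\dot u\,\delta\dot u+U_u\delta u-\dot u^2\Psi$ and (3.1), we find

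$$\delta=2\,{\rm Re}\Big[\frac{C(\infty)}Be^{i(\Theta-t)}\Big]+o(1).$$

Inserting (E.4) and the two values of $c(1)$ gives (4.4) for a tracker and ${\cal T}=O(k^{-3/2})$ for the fuzzy model. ∎
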